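\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,bm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\Dm}{\mathrm{D}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}
\newcommand{\frf}{\mathfrak{f}}
\newcommand{\frF}{\mathfrak{F}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\Wh}{\widehat{W}}
\newcommand{\Th}{\widehat{\Theta}}
\newcommand{\wS}{\widehat{\Sigma}}
\newcommand{\Tb}{\breve{T}}
\newcommand{\bx}{{\bm{x}}}
\newcommand{\bxb}{\bar{\bm{x}}}
\newcommand{\by}{{\bm{y}}}
\newcommand{\bh}{{\bm{h}}}
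\newcommand{\se}{\mathsf{e}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lx}{\lesssim_{\bx}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Sharp well-posedness of PPDEs for volatility derivatives]{Sharp well-posedness of path-dependent PDEs for volatility derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the path-dependent heat equation for options on VIX and Realised Variance when the instantaneous variance is a function of a multidimensional Gaussian Volterra process of index $H$. Pannier proved that it is well-posed if the payoff and the variance function are $C^3$, and asked about Calls. We allow an $\alpha$-H\"older variance function and a $\beta$-H\"older payoff, with no non-degeneracy assumption. For kernels that are smooth off the diagonal, the price is the unique classical solution for all $\alpha,\beta>0$ in the VIX case, and whenever $\beta(1+\alpha H)>1$ for Realised Variance. This threshold is sharp, and we also find the sharp threshold for kernels of finite smoothness. The solution is twice differentiable along the kernel, whereas twice Fr\'echet differentiability can fail for a Call. Under a sign condition met by Bergomi and polynomial models, all measurable payoffs are admissible, and with a rough kernel their prices are infinitely Fr\'echet differentiable.
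\end{abstract}

\maketitle

\section{Introduction}

The options traded on VIX and Realised Variance (RV) are mostly Calls and Puts, whose payoffs are not differentiable. This paper shows that their prices are nevertheless classical solutions to a path-dependent PDE (PPDE), and determines exactly how much H\"older regularity of the data such a result requires.

\subsection{Background}
Many volatility models write the instantaneous variance as $f_s(\Wh_s)$, where $\Wh$ is a Gaussian Volterra process with kernel $K$. Examples are the rough Bergomi model \cite{BFG}, its multifactor and hyperbolic variants \cite{Romer} and the Gaussian polynomial models \cite{AIL}. An option on VIX or RV then pays $\phi(V_T)$, where $V_T$ is a time integral of the forward or spot variance. In the Black--Scholes model, ellipticity removes the kink of the payoff at once. Here the state variable is a whole curve, while the noise acts at time $t$ only in the direction $K^t:=K(\cdot,t)$. The pricing equation is therefore highly degenerate.

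\subsection{Path-dependent PDEs}
Viens and Zhang \cite{VZ} introduced the functional It\^o calculus for Volterra processes, and the associated PPDEs were studied further in \cite{WYZ,BJP}. Our starting point is the work of Pannier \cite{Pannier}. He represents the price of a volatility derivative as a function $u(t,\bx)$ of time and of a curve, and proves in \cite[Theorem 4.6]{Pannier} that $u$ is the unique classical solution to
\begin{equation}\label{eq:PPDE}
\partial_t u(t,\bx)+\half\big\langle\partial^2_\bx u(t,\bx),(K^t,K^t)\big\rangle=0,\qquad u(T,\bx)=\phi\circ\frF(\bx),
\end{equation}
provided that $\phi$ and $f$ are $C^3$; the integral functional $\frF$ is recalled in \eqref{eq:defs}. He asks whether convexity of $\phi$ is enough, in particular whether the Call price is $C^{1,2}$, and whether a maximum principle holds. His PPDE for the implied volatility \cite[Theorem 5.1]{Pannier} takes the regularity of the Call price as a hypothesis.

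Since then, Gasteratos and Pannier \cite{GP} have obtained Kolmogorov equations for nonlinear stochastic Volterra equations with $C^2$ terminal data. The closest result for irregular data is \cite{PannierIBP}, which also concerns nonlinear equations. For path-dependent test functions, its integration by parts formulae give derivatives along Cameron--Martin directions. As pointed out there, $K^t$ is not such a direction, since it corresponds to a Dirac mass; it is reached only for additive noise and functions of the terminal value of the process. This leaves out VIX and RV. For semimartingales, Bouchard and Tan \cite{BT} prove Dupire regularity under an ellipticity condition when the data depend on the current value and on one linear average of the path. In their work too, derivatives are obtained only in the direction of the noise. See also \cite{DGR} for the Brownian path-dependent heat equation.

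\subsection{Contributions}
Let $f$ be $\alpha$-H\"older and $\phi$ be $\beta$-H\"older. Let $\abs{K(s,r)}\le C(s-r)^{H-1/2}$, and let $K$ have $\nu$ derivatives in $r$ away from the diagonal. We prove the following.
\begin{enumerate}
\item[1/] The price is the unique classical solution to \eqref{eq:PPDE} as soon as
\begin{equation}\label{eq:threshold}
\alpha\beta\Big(\nu+\half\Big)>1\qquad\text{and}\qquad\beta(1+\alpha H)>1,
\end{equation}
and the second condition is not needed for VIX. Both conditions are sharp, endpoints included; see Theorem~\ref{thm:main}. Nothing is assumed on the rank of $K$ or on the monotonicity of $f$. In particular, Calls are covered for every convolution kernel and every $f$ allowed in \cite{Pannier}. Uniqueness comes from a maximum principle.
\item[2/] The derivatives in 1/ are taken along the kernel, which is all that \eqref{eq:PPDE} involves. If Pannier's question is read with Fr\'echet derivatives, its answer is negative in general (Proposition~\ref{prop:counter}). It is positive, even for Borel payoffs, in Bergomi models and in rough polynomial models; see Theorem~\ref{thm:Borel}.
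\item[3/] The hedging formula and the implied volatility PPDE of \cite{Pannier} hold for Calls, with no hypothesis on the price; see Corollaries~\ref{coro:hedge} and~\ref{coro:IV}.
\end{enumerate}

The proof of 1/ never differentiates $\phi$ or $f$. We show that the second Wiener chaos kernel of the payoff is continuous, so that it can be tested against Dirac masses. The reason is that a localised component of the noise with vanishing moments has very little effect on the payoff. Deducing continuity from such tests goes back to Campanato \cite{Campanato}, and the argument is in the spirit of Schauder estimates for degenerate operators \cite{Lunardi}. The proof of 2/ uses standard Malliavin integration by parts, and the work lies in the negative moments of the Malliavin derivative. These are classical for monotone $f$, see for instance \cite{NV}; related results for Wiener chaoses are in \cite{HMP}. To go beyond monotonicity we combine the counting of cubes used in \cite{CCW,Gowers} with total positivity \cite{Karlin}.

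\subsection{Organisation of the paper}
Section~\ref{sec:framework} sets up the model. The main theorem is in Section~\ref{sec:PPDE}, Borel payoffs and Fr\'echet derivatives are the subject of Section~\ref{sec:Borel}, and Section~\ref{sec:IV} deals with the implied volatility. The longer proofs occupy Sections~\ref{sec:proof1} and~\ref{sec:proof2}.

\section{Framework}\label{sec:framework}

\subsection{The model}
We use the model of \cite{Pannier}. Fix $0<T\le\Tb$ and an $m$-dimensional Brownian motion $W$ with augmented filtration $(\Ff_t)$, and write $\EE_t=\EE[\,\cdot\,|\Ff_t]$. The kernel $K:[0,\Tb]^2\to\RR^{d\times m}$ is Borel, with $K(s,r)=0$ for $s\le r$. Given a continuous curve $\gamma$, set
\[
J^{t,r}_s:=\int_t^rK(s,q)\,\D W_q,\qquad\Wh_s:=\gamma_s+J^{0,\Tb}_s,\qquad\Th^t:=\gamma+J^{0,t}.
\]
For a closed set $\Dd\subset[0,\Tb]$ of positive measure and Borel functions $f:\Dd\times\RR^d\to[0,\infty)$ and $\phi:[0,\infty)\to\RR$, the option pays $\phi(V_T)$, where $V_T:=\EE_T\int_\Dd f_s(\Wh_s)\D s$. The \emph{RV case} is $\Dd=[0,T]$. The \emph{VIX case} is $\Dd=[T,\Tb]$ with $\Delta:=\Tb-T>0$, and then ${\rm VIX}_T=\sqrt{V_T/\Delta}$. For a path $\bx$ we define
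\begin{equation}\label{eq:defs}
\begin{gathered}
\frf_s(y):=\EE\big[f_s(y+J^{T,\Tb}_s)\big],\qquad\frF(\bx):=\int_\Dd\frf_s(\bx_s)\D s,\qquad\Phi:=\phi\circ\frF,\\
u(t,\bx):=\EE\big[\Phi(\bx+J^{t,T})\big].
\end{gathered}
\end{equation}
By independence of the Brownian increments,
\begin{equation}\label{eq:Markov}
\EE_r\big[\Phi(\bx+J^{t,T})\big]=u(r,\bx+J^{t,r}),\qquad t\le r\le T.
\end{equation}
In particular the option price is $\EE_r[\phi(V_T)]=u(r,\Th^r)$, as in \cite[Proposition 3.1]{Pannier}.

The next two assumptions are in force throughout.

\begin{assumption}\label{assu:kernel}
There are $H\in(0,1)$, $\nu>0$ and $C>0$ with the following properties.
\begin{enumerate}
\item[(i)] For $r<s$, $\partial_sK(s,r)$ exists, $\abs{K(s,r)}\le C(s-r)^{H-1/2}$ and $\abs{\partial_sK(s,r)}\le C(s-r)^{H-3/2}$.
\item[(ii)] For every $[a,a+\delta]\subset[0,T]$ and $s\in[a+2\delta,\Tb]$ there is a matrix-valued polynomial $P$ of degree strictly less than $\nu$ such that
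\[
\abs{K(s,r)-P(r)}\le C\delta^\nu(s-a)^{H-\half-\nu},\qquad r\in[a,a+\delta].
\]
\end{enumerate}
We call $K$ \emph{smooth off the diagonal} if (ii) holds for every $\nu>0$, with $C$ depending on $\nu$.
\end{assumption}

\begin{assumption}\label{assu:growth}
We have $f_s(y)\le C\E^{\kappa\abs y}$ and $\abs\phi\le C\varpi$, where $\varpi(v):=1+v^{\overline p}+v^{-\underline p}$ and $\overline p,\underline p\ge0$. If $\underline p>0$, we also have $f_s(y)\ge c\,\E^{-\kappa\abs y}$ for some $c>0$.
\end{assumption}

\begin{example}[Kernels]\label{ex:kernels}
Item (i) is \cite[Assumption 4.1]{Pannier}. By Taylor's formula, the bound $\abs{\partial_r^NK(s,r)}\le C(s-r)^{H-1/2-N}$ gives (ii) for $\nu\in(N-1,N]$. Hence, for convolution kernels, (i) already implies (ii) with $\nu=1$. The power-law, exponential, gamma and shifted power-law kernels are smooth off the diagonal, and so are matrices with such entries.
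\end{example}

\subsection{Notations}
Let $C^0$ and $D^0$ be the spaces of continuous and of c\`adl\`ag paths $[0,\Tb]\to\RR^d$, both with the norm $\norm\cdot_\infty$. Set $\Lambda:=[0,T]\times C^0$ and $\Lambda^\circ:=[0,T)\times C^0$. We write $\norm\cdot_2$ for the $L^2$ norm in time, and $\Kk h(s):=\int_0^TK(s,r)h(r)\D r$ for scalar or $\RR^m$-valued $h$. The positive constants $c,C,\kappa$ may vary between occurrences. The notation $a\lx b$ means $a\le C\E^{\kappa\norm\bx_\infty}b$. When times are restricted to $[0,T']$ with $T'<T$, the constants may depend on $T'$.

\section{The path-dependent pricing PDE}\label{sec:PPDE}

\subsection{The pathwise derivatives}
The direction $K^t$ may be unbounded, so derivatives along it are defined by approximation. In \cite{VZ,Pannier} the kernel is truncated to $K^{\delta,t}(s):=K(s\vee(t+\delta),t)\one_{s\ge t}$. In a degenerate model the truncation may point in a direction that the noise never explores. We use instead the average
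\[
K^t_\delta:=\frac1\delta\int_t^{t+\delta}K(\cdot,r)\,\D r,
\]
which is a continuous path vanishing on $[0,t]$.

\begin{definition}\label{def:class}
A function $U:\Lambda^\circ\to\RR$ belongs to $\Cc^{1,2}_K$ if the following hold.
\begin{enumerate}
\item[(i)] $U$ is continuous, $\partial_tU$ exists and is continuous, and $\abs{U(t,\bx)}\lx1$ on $\Lambda^\circ$.
\item[(ii)] For $t+\delta\le T$, the map $z\mapsto U(t,\bx+K^t_\delta z)$ is $C^2$ on $\RR^m$. Its gradient and Hessian at $0$ are denoted by $\nabla_\delta U(t,\bx)$ and $\nabla^2_\delta U(t,\bx)$.
\item[(iii)] There are continuous maps $\nabla_KU$ and $\nabla_K^2U$ on $\Lambda^\circ$ such that, for each $T'<T$, on $[0,T']\times C^0$ and for small $\delta$,
\[
\abs{\partial_tU}+\abs{\nabla_KU}+\abs{\nabla_K^2U}\lx1,\qquad\abs{\nabla_\delta U-\nabla_KU}+\abs{\nabla^2_\delta U-\nabla^2_KU}\lx\varrho(\delta),
\]
where $\varrho(\delta)\to0$ as $\delta\downarrow0$.
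\end{enumerate}
We then set $\langle\partial_\bx U,K^t\rangle:=\nabla_KU$, $\langle\partial^2_\bx U,(K^t,K^t)\rangle:={\rm Tr}\,\nabla^2_KU$ and $\Ll U:=\partial_tU+\half{\rm Tr}\,\nabla_K^2U$. A \emph{classical solution} to \eqref{eq:PPDE} is a function $U\in\Cc^{1,2}_K$ such that $\Ll U=0$ at every point of $\Lambda^\circ$ and, for all $(t,\bx)\in\Lambda^\circ$,
\begin{equation}\label{eq:terminal}
U(r,\bx+J^{t,r})\longrightarrow\Phi(\bx+J^{t,T})\quad\text{in probability as }r\uparrow T.
\end{equation}
\end{definition}

Condition \eqref{eq:terminal} is automatic if $U$ extends continuously to $\Lambda$ with $U(T,\cdot)=\Phi$. We state it in this form to include discontinuous payoffs later.

\begin{remark}\label{rem:consistent}
These derivatives extend those of \cite{Pannier}. Suppose that $U$ has two Fr\'echet derivatives in $\bx$, continuous in $(t,\bx)$, and that on each $[0,T']$
\[
\abs{\langle D_\bx U,\eta\rangle}\lx\norm\eta_2,\qquad\abs{\langle D^2_\bx U,(\eta,\bar\eta)\rangle}\lx\norm\eta_2\norm{\bar\eta}_2.
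\]
This is the case for the solution constructed there \cite[Lemmas 7.5 and 7.6]{Pannier}. Both forms extend to $L^2$. By Lemma~\ref{lemma:basic}, $t\mapsto K^t$ is continuous in $L^2$, so $K^t_\delta\to K^t$ in $L^2$ uniformly in $t$. Also $\norm{K^{\delta,t}-K^t}_2\le C\delta^H$. Hence the spatial conditions of Definition~\ref{def:class} hold, and averaging and truncation give the same limits.
\end{remark}

\subsection{The main result}

\begin{assumption}\label{assu:Holder}
There are $\alpha,\beta\in(0,1]$ such that, for all values of the arguments,
\[
\abs{f_s(y)-f_s(\bar y)}\le C\E^{\kappa(\abs y+\abs{\bar y})}\abs{y-\bar y}^\alpha,\qquad\abs{\phi(v)-\phi(\bar v)}\le C\big(\varpi(v)+\varpi(\bar v)\big)\abs{v-\bar v}^\beta.
\]
\end{assumption}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{assu:kernel}, \ref{assu:growth} and~\ref{assu:Holder} hold. Suppose that $\alpha\beta(\nu+\half)>1$ and, unless $\Dd\subset[T,\Tb]$, that $\beta(1+\alpha H)>1$. Then $u$ is continuous on $\Lambda$ and is the unique classical solution to \eqref{eq:PPDE}. Its derivatives are
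\begin{equation}\label{eq:greeks}
\begin{aligned}
\langle\partial_\bx u(t,\bx),K^t\rangle&=\lim_{\delta\downarrow0}\delta^{-1}\,\EE\big[\Phi(\bx+J^{t,T})(W_{t+\delta}-W_t)\big],\\
\langle\partial^2_\bx u(t,\bx),(K^t,K^t)\rangle&=\lim_{\delta\downarrow0}\delta^{-2}\,\EE\big[\Phi(\bx+J^{t,T})\big(\abs{W_{t+\delta}-W_t}^2-m\delta\big)\big].
\end{aligned}
\end{equation}
Conversely, fix $H\in(0,1)$, $\nu>0$ and $\alpha,\beta\in(0,1]$. If $\alpha\beta(\nu+\half)\le1$ in the VIX or RV case, or if $\beta(1+\alpha H)\le1$ in the RV case, then there are $K,f,\phi$ satisfying the three assumptions with these exponents for which \eqref{eq:PPDE} has no classical solution.
\end{theorem}

\begin{remark}\label{rem:main}
Let us spell out some consequences.
\begin{enumerate}
\item Under the assumptions of \cite{Pannier} on $f$ and on a convolution kernel, we have $\alpha=\nu=1$. The hypothesis $\phi\in C^3$ is then replaced by $\beta>\max\{\frac23,\frac1{1+H}\}$. This includes the Calls $(v/T-\ell)_+$ and $(\sqrt{v/\Delta}-\ell)_+$ with strike $\ell>0$, which are Lipschitz. It also includes every convex $\phi$ with $\abs\phi\le C\varpi$, since $\abs{\phi'(v)}\le C\varpi(v)/v$ by convexity; when $f$ has no lower bound one needs $\phi'(0+)>-\infty$.
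\item If $K$ is smooth off the diagonal, every H\"older $f$ is allowed for Calls, and every pair of H\"older functions $f,\phi$ is allowed for VIX. Thus VIX futures need no lower bound on $f$.
\item In the VIX case $u$ depends only on $\bx|_\Dd$, and $K^t_\delta\to K^t$ uniformly on $\Dd$ for $t<T$. By Definition~\ref{def:class}(iii), $z\mapsto u(t,\bx+K^tz)$ is then $C^2$, and \eqref{eq:greeks} gives ordinary directional derivatives.
\item In the RV case, suppose that Assumption~\ref{assu:kernel} holds on a horizon longer than $T$. Applying the theorem on that horizon, with the same $\Dd$, shows that the derivatives are continuous up to and including $t=T$.
\end{enumerate}
\end{remark}

The theorem rests on two propositions, which are proved in Section~\ref{sec:proof1}. The first applies to general terminal functionals. We write $[\eta]:=\int_\Dd\abs{\eta_s}^\alpha\D s$.

\begin{proposition}\label{prop:existence}
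Let $\Phi:C^0\to\RR$ be any functional such that
\begin{equation}\label{eq:Phi}
\abs{\Phi(\bx)-\Phi(\bxb)}\le C\E^{\kappa(\norm\bx_\infty+\norm\bxb_\infty)}[\bx-\bxb]^\beta,
\end{equation}
with exponents as in the first part of Theorem~\ref{thm:main}. Then $u(t,\bx):=\EE[\Phi(\bx+J^{t,T})]$ is continuous on $\Lambda$, belongs to $\Cc^{1,2}_K$, and satisfies $\Ll u=0$ and \eqref{eq:greeks}. The same holds with $D^0$ in place of $C^0$.
\end{proposition}

\begin{proposition}[Maximum principle]\label{prop:max}
If $U\in\Cc^{1,2}_K$ and $\Ll U\ge0$, then $U(t,\bx)\le\EE[U(T',\bx+J^{t,T'})]$ for all $t<T'<T$. If moreover $U$ extends continuously to $\Lambda$, then $\sup_\Lambda U=\sup_\bx U(T,\bx)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lemma:basic}, $\Phi=\phi\circ\frF$ satisfies \eqref{eq:Phi}, so $u$ is a classical solution by Proposition~\ref{prop:existence}. If $U$ is any classical solution, Proposition~\ref{prop:max} applied to $\pm U$ gives $U(t,\bx)=\EE[U(T',\bx+J^{t,T'})]$. These random variables are bounded in $L^2$ by Definition~\ref{def:class}(i). Letting $T'\uparrow T$ and using \eqref{eq:terminal} gives $U=u$.

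The uniqueness argument does not use \eqref{eq:threshold}. For the converse it is therefore enough to find data for which $t\mapsto u(t,0)$ is not differentiable. Take $d=m=1$, $0<t_0<t_1<T$ and $\phi(v):=\abs{v-\frF(0)}^\beta$.

Suppose first that $\alpha\beta(\nu+\half)\le1$. Let $\chi$ be smooth, zero on $[0,t_1]$ and positive afterwards, and set
\begin{equation}\label{eq:example}
K(s,r):=\chi(s)(t_0-r)_+^\nu,\qquad f_s(y):=1+\abs y^\alpha.
\end{equation}
This kernel vanishes unless $s-r\ge t_1-t_0$, and Taylor's formula shows that it satisfies Assumption~\ref{assu:kernel}. We have $\frf=f$ and $J^{t,T}=\chi Z$, where $Z$ is centred Gaussian with variance $(t_0-t)_+^{2\nu+1}/(2\nu+1)$. Hence $u(t,0)=c\,(t_0-t)_+^{\alpha\beta(\nu+1/2)}$ with $c>0$, which is not differentiable at $t_0$.

Suppose now that $\Dd=[0,T]$ and $\beta(1+\alpha H)\le1$. Take $K(s,r)=(s-r)^{H-1/2}$ for $r<s$, and $f_s(y)=1+\one_{s\le t_0}\abs y^\alpha$. By self-similarity,
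\[
u(t,0)=\EE\Big[\Big(\int_0^{t_0}\abs{J^{t,T}_s}^\alpha\D s\Big)^\beta\Big]=c\,(t_0-t)_+^{\beta(1+\alpha H)},
\]
and we conclude in the same way.
\end{proof}

\begin{remark}
A smoother $f$ does not lower the exponent $1/(1+H)$. With the power-law kernel and $f_s(y)=1+(t_0-s)_+^\ep\E^y$, the same scaling gives $u(t,0)\sim c\,(t_0-t)^{\beta(1+H+\ep)}$ as $t\uparrow t_0$, while $u(t,0)=0$ for $t\ge t_0$.

For kernels that are not of convolution type, some regularity in $r$ is needed even for smooth data, and has to be understood in \cite[Theorem 4.6]{Pannier} as well. Indeed $K(s,r)=\chi(s)\one_{r\le t_0}$, $f(y)=1+y^2$ and $\phi(v)=v$ give $u(t,0)=\abs\Dd+c\,(t_0-t)_+$.
\end{remark}

We also obtain the martingale representation of \cite[Corollary 4.9]{Pannier} for our payoffs.

\begin{corollary}\label{coro:hedge}
Whenever $u\in\Cc^{1,2}_K$, we have
\[
\phi(V_T)=u(0,\gamma)+\int_0^T\big\langle\partial_\bx u(r,\Th^r),K^r\big\rangle\cdot\D W_r.
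\]
\end{corollary}

\begin{proof}
Write $\phi(V_T)=u(0,\gamma)+\int_0^TZ_r\cdot\D W_r$ with $Z$ adapted and square integrable. The Cameron--Martin formula \eqref{eq:CM} below and the It\^o isometry give
\[
\nabla_\delta u(r,\Th^r)=\delta^{-1}\EE_r\big[\phi(V_T)(W_{r+\delta}-W_r)\big]=\EE_r\Big[\delta^{-1}\int_r^{r+\delta}Z_q\,\D q\Big].
\]
By Lebesgue's differentiation theorem, the right-hand side tends to $Z_r$ in $L^2(\Omega)$ for almost every $r$.
\end{proof}

\section{Borel payoffs and Fr\'echet derivatives}\label{sec:Borel}

The space $\Cc^{1,2}_{1/2}$ of \cite[Definition 4.2]{Pannier} requires two derivatives in all continuous directions. A Call price need not have them, even in the simplest polynomial Ornstein--Uhlenbeck model.

\begin{proposition}\label{prop:counter}
In the VIX case let $d=m=1$, $K(s,r)=\E^{-(s-r)}$ for $r<s$, and $f(y)=c_0+y^2$ with $c_0\ge0$. Let $\phi(v)=(\sqrt v-\ell)_+$ or $\phi(v)=(v-\ell^2)_+$, where $\ell>\sqrt{\frF(0)}$. For every $t<T$ there is $\eta\in C^0$, vanishing on $[0,t]$, such that $a\mapsto u(t,a\eta)$ is not twice differentiable.
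\end{proposition}

\begin{proof}
Here $\frF(\bx)=\frF(0)+\norm\bx^2_{L^2(\Dd)}$ with $\frF(0)>0$, and on $\Dd$ the path $J^{t,T}$ is a random multiple of $s\mapsto\E^{-s}$. Choose $\eta$ of unit norm and orthogonal to this function in $L^2(\Dd)$. Then $V:=\frF(a\eta+J^{t,T})=\frF(0)+a^2+Z^2$, with $Z$ a non-degenerate centred Gaussian variable. For the first payoff,
\[
u(t,a\eta)=\EE\big[\sqrt V\big]-\ell+\EE\big[(\ell-\sqrt V)_+\big].
\]
The first term is smooth in $a$. The last one vanishes for $a\ge a_0:=(\ell^2-\frF(0))^{1/2}$. For $a$ slightly below $a_0$ it is at least $(2\ell)^{-1}\EE[(a_0^2-a^2-Z^2)_+]\ge c\,(a_0-a)^{3/2}$. It is therefore not twice differentiable at $a_0$. The second payoff is treated identically.
\end{proof}

Thus neither Fr\'echet smoothness nor, by Theorem~\ref{thm:main}, Borel payoffs can be reached without some structure. It turns out that a sign condition on one derivative of $f$, of any order, is the main ingredient.

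\begin{assumption}\label{assu:type}
We are in the VIX or RV case and $K$ is smooth off the diagonal. Each $f_s$ is $C^\infty$, and each of its derivatives is bounded by some $C\E^{\kappa\abs y}$, uniformly in $s$. There are a unit vector $\sv\in\RR^m$, a vector $\se\in\RR^d$, a function $k:(0,\infty)\to(0,\infty)$ and an integer $n\ge1$ such that
\[
K(s,r)\sv=k(s-r)\se\quad(r<s),\qquad\qquad\partial_\se^nf_s(y)\ge c\,\E^{-\kappa\abs y}\quad(s\in\Dd,\ y\in\RR^d).
\]
\end{assumption}

\begin{theorem}\label{thm:Borel}
Let Assumptions~\ref{assu:kernel}, \ref{assu:growth} and~\ref{assu:type} hold, with $\phi$ merely Borel.
\begin{enumerate}
\item In the VIX case, $u$ is the unique classical solution to \eqref{eq:PPDE}.
\item In the VIX or RV case, assume one of the following:
\begin{enumerate}
\item[(a)] $n=1$;
\item[(b)] $k$ is completely monotone and, in the VIX case, is not a finite sum $\sum_ic_i\E^{-\lambda_it}$ with $\lambda_i\ge0$;
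\item[(c)] $k(t)=ct^a$ with $a\in(0,\half)$.
\end{enumerate}
Then $u$ is the unique classical solution to \eqref{eq:PPDE}. For $t<T$, the map $u(t,\cdot)$ is infinitely Fr\'echet differentiable on $D^0$, its derivatives are continuous in $(t,\bx)$, and
\begin{equation}\label{eq:Frechet}
\abs{\big\langle D^j_\bx u(t,\bx),(\eta_1,\dots,\eta_j)\big\rangle}\lx\prod_{i=1}^j\norm{\eta_i}_{L^{p_i}(\Dd)}\qquad\text{if }t\le T'<T,\quad\sum_{i=1}^j\frac1{p_i}\le1.
\end{equation}
In particular, on every $[0,T']$ the price belongs to the space $\Cc^{1,2}_{1/2}$ of \cite{Pannier}, and solves the equation in the sense of that paper.
\end{enumerate}
\end{theorem}

\begin{example}[Volatility functions]
The vectors $\sv$ and $\se$ exist in one-factor models with a positive convolution kernel. They also exist when $K(s,r)={\rm diag}(k_i(s-r))\,Q$ with $k_1>0$ and $Q$ of rank $d$: take $Q\sv$ along the first axis. Assume that the deterministic weights in $f$ are bounded above and away from zero. Then the multifactor Bergomi and hyperbolic models have $n=1$, and $f_s(y)=\zeta(s)p(y)^2$ has $n=2\deg p$ for a non-constant polynomial $p$. Conditions (b) and (c) cover all power-law kernels with $H\ne\half$, and the gamma and shifted power-law kernels with $H<\half$. The quintic Ornstein--Uhlenbeck model falls under (2) for RV and under (1) for VIX. Proposition~\ref{prop:counter} shows that the exception in (b) cannot be dropped.
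\end{example}

\section{The implied volatility counterpart}\label{sec:IV}

Let $\phi_0(v)=\sqrt{v/\Delta}$ for VIX and $\phi_0(v)=v/T$ for RV. Denote by $\varphi$ the price of the future, with payoff $\phi_0$, and by $u$ the price of the Call $(\phi_0-\ell)_+$, where $\ell>0$. With $\mathcal N$ the standard normal distribution function, set
\[
\mathsf b(\tau,x):=\E^x\mathcal N\Big(\frac x{\sqrt\tau}+\frac{\sqrt\tau}2\Big)-\mathcal N\Big(\frac x{\sqrt\tau}-\frac{\sqrt\tau}2\Big).
\]
On the set $\Oo:=\{u>(\varphi-\ell)_+\}\subset\Lambda^\circ$, where the Call has a positive time value, we have $0<u<\varphi$. There we put $\psi:=\log(\varphi/\ell)$ and define the total implied variance $\wS>0$ by $u=\ell\,\mathsf b(\wS,\psi)$.

\begin{corollary}\label{coro:IV}
Assume that $f$ satisfies Assumption~\ref{assu:Holder} for some $\alpha>0$ and that $K$ is smooth off the diagonal, or more generally that Theorem~\ref{thm:main} covers both payoffs. Then $\Oo$ is open, the derivatives $\partial_t\wS$, $\nabla_K\wS=\lim_\delta\nabla_\delta\wS$ and $\nabla^2_K\wS=\lim_\delta\nabla^2_\delta\wS$ exist and are continuous on $\Oo$, and
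\[
\Ll\wS+\half\nabla_K\wS\cdot\nabla_K\psi-\Big(\frac1{16}+\frac1{4\wS}\Big)\big\lvert\nabla_K\wS\big\rvert^2+\Big\lvert\nabla_K\psi-\frac\psi{2\wS}\nabla_K\wS\Big\rvert^2=0.
\]
\end{corollary}

\begin{proof}
Both $u$ and $\varphi$ are in $\Cc^{1,2}_K$ and are annihilated by $\Ll$. Since $\partial_\tau\mathsf b>0$, the pair $(\wS,\psi)$ is a smooth function of $(u,\varphi)$. The chain rule holds for $\nabla_\delta$ and $\nabla_\delta^2$ and passes to the limit, which gives the regularity. The rest is the computation of \cite[Theorem 5.1]{Pannier}. From $\Ll\psi=-\half\abs{\nabla_K\psi}^2$ and $\partial_\tau\mathsf b=\half(\partial_x^2-\partial_x)\mathsf b$ we get
\[
0=\frac{\Ll u}{\ell\,\partial_\tau\mathsf b}=\Ll\wS+\abs{\nabla_K\psi}^2+\frac{\partial_{\tau x}\mathsf b}{\partial_\tau\mathsf b}\,\nabla_K\wS\cdot\nabla_K\psi+\frac{\partial^2_\tau\mathsf b}{2\partial_\tau\mathsf b}\big\lvert\nabla_K\wS\big\rvert^2.
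\]
It remains to insert $\partial_{\tau x}\mathsf b/\partial_\tau\mathsf b=\half-\frac x\tau$ and $\partial^2_\tau\mathsf b/\partial_\tau\mathsf b=\frac{x^2}{2\tau^2}-\frac1{2\tau}-\frac18$.
\end{proof}

\section{Proofs of Section~\ref{sec:PPDE}}\label{sec:proof1}

\subsection{Useful estimates}

\begin{lemma}\label{lemma:basic}\
\begin{enumerate}
\item The field $J^{t,r}_s$ has a version that is continuous in $(t,r,s)$, and $J^*:=\sup_{t,r,s}\abs{J^{t,r}_s}$ has Gaussian tails.
\item $\Kk$ maps $L^2$ into continuous paths, and $\norm{\Kk h}_\infty\le C\delta^{H\wedge\half}\norm h_2$ if $h$ is supported in an interval of length $\delta$.
\item The map $t\mapsto K^t$ is continuous from $[0,T]$ to $L^2([0,\Tb])$.
\item We have $\varpi(\frF(\bx))\lx1$. Under Assumption~\ref{assu:Holder}, $\Phi=\phi\circ\frF$ satisfies \eqref{eq:Phi} on $D^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assumption~\ref{assu:kernel}(i) gives
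\[
\int_0^{\Tb}\abs{K(s,q)-K(s',q)}^2\D q\le C\abs{s-s'}^{2H},\qquad\int_r^{r+\delta}\abs{K(s,q)}^2\D q\le C\delta^{2H\wedge1}.
\]
For the first bound, use the estimate on $\partial_sK$ where $q\le s\wedge s'-\abs{s-s'}$ and the estimate on $K$ elsewhere. The theorems of Kolmogorov and Fernique now give (1), and the Cauchy--Schwarz inequality gives (2).

By Assumption~\ref{assu:kernel}(ii), the oscillation of $K(s,\cdot)$ at a point $t<s$ of $[0,T]$ is $O(\delta^\nu)$ for all small $\delta$, hence zero. Thus $K^r\to K^t$ almost everywhere as $r\to t$. The functions $\abs{K^r}^2$ are uniformly integrable by (i), which proves (3).

Finally, by (1), $\frf$ inherits the upper, lower and H\"older bounds of $f$. Hence $\frF(\bx)\lx1$, and $1/\frF(\bx)\lx1$ if $\underline p>0$. Under Assumption~\ref{assu:Holder}, we also have $\abs{\frF(\bx)-\frF(\bxb)}\le C\E^{\kappa(\norm\bx_\infty+\norm\bxb_\infty)}[\bx-\bxb]$. This gives (4).
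\end{proof}

The conditions \eqref{eq:threshold} enter only through the next lemma. We say that a scalar function $g$ has \emph{vanishing moments} if $\int gP=0$ for every polynomial $P$ of degree less than $\nu$. Define
\[
\frm_{a,\delta}(s):=\delta^{\nu+\half}(\delta+s-a)^{H-\half-\nu}\one_{s>a}.
\]

\begin{lemma}\label{lemma:envelope}
Let the exponents be as in the first part of Theorem~\ref{thm:main}, and let $T'<T$. There is $\theta>1$ such that $[\frm_{a,\delta}]^\beta\le C\delta^\theta$ for all $[a,a+\delta]\subset[0,T']$. If $g\in L^2$ is supported in $[a,a+\delta]$ and has vanishing moments, then $\abs{\Kk g}\le C\norm g_2\,\frm_{a,\delta}$.
\end{lemma}

\begin{proof}
A change of variables gives
\[
[\frm_{a,\delta}]\le\delta^{1+\alpha H}\int_0^{\Tb/\delta}(1+y)^{\alpha(H-\half-\nu)}\D y\le C\log\Big(2+\frac1\delta\Big)\,\delta^{\min\{1+\alpha H,\ \alpha(\nu+\half)\}}.
\]
If $\Dd\subset[T,\Tb]$, then $s-a\ge T-T'$ on $\Dd$, so that $[\frm_{a,\delta}]\le C\delta^{\alpha(\nu+1/2)}$. The first claim follows in both cases.

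For the second, $\Kk g(s)=0$ if $s\le a$. If $a<s<a+2\delta$, the Cauchy--Schwarz inequality gives $\abs{\Kk g(s)}\le C\delta^H\norm g_2$. If $s\ge a+2\delta$, subtract from $K(s,\cdot)$ the polynomial of Assumption~\ref{assu:kernel}(ii) and use $\norm g_{L^1}\le\delta^{1/2}\norm g_2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:existence}}
Continuity of the path $\bx$ is never used below, so the proof covers $D^0$ too. All estimates are uniform as long as the times involved stay in a compact subset of $[0,T)$.

Let $\xi^{t,\bx}:=\Phi(\bx+J^{t,T})$. By \eqref{eq:Phi} and Lemma~\ref{lemma:basic}, $(t,\bx)\mapsto\xi^{t,\bx}$ is continuous from $\Lambda$ to $L^2(\Omega)$, with $\norm{\xi^{t,\bx}}_{L^2(\Omega)}\lx1$. So $u$ is continuous and $\abs u\lx1$. For $\bh\in L^2([t,T],\RR^m)$, the Cameron--Martin formula reads
\begin{equation}\label{eq:CM}
u(t,\bx+\Kk\bh)=\EE\Big[\xi^{t,\bx}\exp\Big(\int_t^T\bh\cdot\D W-\half\norm\bh_2^2\Big)\Big].
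\end{equation}
It shows that $u$ is smooth along any finite-dimensional space of such directions. For scalar $g,h\in L^2([t,T])$, write $W(g):=\int g\,\D W\in\RR^m$ and
\[
a_{t,\bx}(g):=\EE\big[\xi^{t,\bx}W(g)\big],\qquad b_{t,\bx}(g,h):=\EE\big[\xi^{t,\bx}\big(W(g)W(h)^\top-\langle g,h\rangle I_m\big)\big].
\]
Then $\abs{a_{t,\bx}(g)}\lx\norm g_2$, $\abs{b_{t,\bx}(g,h)}\lx\norm g_2\norm h_2$ and $b_{t,\bx}(h,g)=b_{t,\bx}(g,h)^\top$. With $\iota:=\delta^{-1}\one_{[t,t+\delta]}$, formula \eqref{eq:CM} gives
\begin{equation}\label{eq:nabla}
\nabla_\delta u(t,\bx)=a_{t,\bx}(\iota),\qquad\nabla^2_\delta u(t,\bx)=b_{t,\bx}(\iota,\iota).
\end{equation}

\medskip\noindent\textbf{(1) Cancellation.} Let $g$ have vanishing moments and be supported in an interval of length $\delta$. We claim that, for every $h$,
\begin{equation}\label{eq:cancel}
\abs{a_{t,\bx}(g)}\lx\delta^\theta\norm g_2,\qquad\abs{b_{t,\bx}(g,h)}\lx\delta^\theta\norm g_2\norm h_2.
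\end{equation}
We may assume $\norm g_2=1$. Set $J':=J^{t,T}-(\Kk g)W(g)$ and write $h=\lambda g+h'$ with $h'\perp g$. The Gaussian pair $(J',W(h'))$ is uncorrelated with $W(g)$, hence independent of it. Therefore both $W(g)$ and
\[
W(g)W(h)^\top-\langle g,h\rangle I_m=\lambda\big(W(g)W(g)^\top-I_m\big)+W(g)W(h')^\top
\]
have zero conditional mean given $J'$. We may thus replace $\xi^{t,\bx}$ by $\xi^{t,\bx}-\Phi(\bx+J')$ in $a_{t,\bx}(g)$ and $b_{t,\bx}(g,h)$. By \eqref{eq:Phi} and Lemma~\ref{lemma:envelope}, the $L^2(\Omega)$ norm of this difference is $\lx[\Kk g]^\beta\le C\delta^\theta$. The Cauchy--Schwarz inequality gives \eqref{eq:cancel}.

\medskip\noindent\textbf{(2) The chaos kernels are continuous.} Let $(P_l)$ be an orthonormal basis, in $L^2([0,1])$, of the polynomials of degree less than $\nu$. Put $\Pi(x,y):=\sum_lP_l(x)P_l(y)$, so that
\begin{equation}\label{eq:reproduce}
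\int_0^1\Pi(x,y)P(y)\D y=P(x)\qquad\text{for all }x\in\RR\text{ and }\deg P<\nu.
\end{equation}
Set $\rho_{r,\ep}(q):=\ep^{-1}\Pi(0,\frac{q-r}\ep)\one_{[r,r+\ep]}(q)$. For $t\le r,r'<T$ and small $\ep$, define
\[
A_\ep(t,\bx;r):=a_{t,\bx}(\rho_{r,\ep}),\qquad B_\ep(t,\bx;r,r'):=b_{t,\bx}(\rho_{r,\ep},\rho_{r',\ep}).
\]
These functions are jointly continuous. We have $\norm{\rho_{r,\ep}}_2=C\ep^{-1/2}$, and $\rho_{r,\ep}-\rho_{r,\ep/2}$ has vanishing moments by \eqref{eq:reproduce}. Changing one argument at a time, \eqref{eq:cancel} gives
\[
\abs{A_\ep-A_{\ep/2}}+\abs{B_\ep-B_{\ep/2}}\lx\ep^{\theta-1}.
\]
Since $\theta>1$, there are jointly continuous limits $A$ and $B$ along dyadic $\ep$, and
\begin{equation}\label{eq:limit}
\abs A+\abs B\lx1,\qquad\abs{A-A_\ep}+\abs{B-B_\ep}\lx\ep^{\theta-1}.
\end{equation}
Let $g,h\in L^2$ have compact support in $[t,T)$. The function $g_\ep:=\int g(r)\rho_{r,\ep}\,\D r$ is the convolution of $g$ with an approximate identity, so $g_\ep\to g$ in $L^2([t,T])$. Moreover $b_{t,\bx}(g_\ep,h_\ep)=\iint B_\ep(t,\bx;r,r')g(r)h(r')\D r\D r'$, and similarly for $a_{t,\bx}$. In the limit,
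\begin{equation}\label{eq:density}
a_{t,\bx}(g)=\int A(t,\bx;r)g(r)\D r,\qquad b_{t,\bx}(g,h)=\iint B(t,\bx;r,r')g(r)h(r')\D r\D r'.
\end{equation}

\medskip\noindent\textbf{(3) The spatial derivatives.} Let $r,r'\in[t,t+\delta]$ with $\delta$ small, and let $\ep\in[\delta^{1/4},2\delta^{1/4})$ be dyadic. Since $\norm{\rho_{r,\ep}-\rho_{t,\ep}}_2\le C\delta^{1/2}\ep^{-1}$, the bounds on $a_{t,\bx}$, $b_{t,\bx}$ and \eqref{eq:limit} give
\[
\abs{A(t,\bx;r)-A(t,\bx;t)}+\abs{B(t,\bx;r,r')-B(t,\bx;t,t)}\lx\ep^{\theta-1}+\delta^{\half}\ep^{-\frac32}\le C\big(\delta^{\frac{\theta-1}4}+\delta^{\frac18}\big).
\]
By \eqref{eq:nabla} and \eqref{eq:density}, the spatial conditions of Definition~\ref{def:class} hold with $\nabla_Ku(t,\bx)=A(t,\bx;t)$ and $\nabla_K^2u(t,\bx)=B(t,\bx;t,t)$. This also proves \eqref{eq:greeks}.

\medskip\noindent\textbf{(4) The time derivative.} Fix $(t,\bx)\in\Lambda^\circ$ and let $t':=t+\delta$ with $\delta$ small. We have $u(t,\bx)=\EE[u(t',\bx+J^{t,t'})]$, but $u(t',\cdot)$ need not be differentiable in the direction $J^{t,t'}$. We therefore move the noise from $[t,t']$ to $[t',t'+\delta]$ by polynomial extrapolation. For $r\in[t,t']$ define
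\[
\pi_r(q):=\frac1\delta\,\Pi\Big(\frac{r-t'}\delta,\frac{q-t'}\delta\Big)\one_{[t',t'+\delta]}(q),\qquad\bh(q):=\int_t^{t'}\pi_r(q)\,\D W_r,\qquad R:=J^{t,t'}-\Kk\bh.
\]
Then $\norm{\pi_r}_{L^1}\le C$, and $\int\pi_rP=P(r)$ for $\deg P<\nu$. In particular $\int\bh=W_{t'}-W_t$. The random function $\bh$ is centred Gaussian, $\Ff_{t'}$-measurable, and takes values in a finite-dimensional space. By scaling, the law of $\norm\bh_2$ does not depend on $\delta$.

We claim that $\norm{R_s}_{L^2(\Omega)}\le C\frm_{t,\delta}(s)$. For $s\le t$, $R_s=0$. For $t<s<t+4\delta$, both $J^{t,t'}_s$ and $\Kk\bh(s)$ have $L^2(\Omega)$ norm at most $C\delta^H$. For $s\ge t+4\delta$, write
\[
R_s=\int_t^{t'}\Big(K(s,r)-\int K(s,q)\pi_r(q)\D q\Big)\D W_r.
\]
The integrand is unchanged if a polynomial of degree less than $\nu$ is subtracted from $K(s,\cdot)$. By Assumption~\ref{assu:kernel}(ii) on $[t,t+2\delta]$, it is at most $C\delta^\nu(s-t)^{H-1/2-\nu}$, and the claim follows.

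By Minkowski's and Jensen's inequalities, $\norm{[R]^\beta}_{L^2(\Omega)}\le C[\frm_{t,\delta}]^\beta\le C\delta^\theta$. Since $J^{t,T}=\Kk\bh+R+J^{t',T}$ and $J^{t',T}$ is independent of $\bh$, estimate \eqref{eq:Phi} gives
\begin{equation}\label{eq:moved}
u(t,\bx)=\EE\big[u(t',\bx+\Kk\bh)\big]+O(\delta^\theta).
\end{equation}
Now $\bh$ is supported after $t'$, so \eqref{eq:CM}, \eqref{eq:density} and Taylor's formula apply to each of its realisations:
\begin{align*}
u(t',\bx+\Kk\bh)-u(t',\bx)&=\int A(t',\bx;q)\cdot\bh(q)\D q\\
&\quad+\int_0^1(1-\lambda)\iint\bh(q)^\top B(t',\bx+\lambda\Kk\bh;q,q')\,\bh(q')\,\D q\D q'\D\lambda.
\end{align*}
The first term is centred. Replacing $B$ by $B(t,\bx;t,t)$ in the second costs at most $\delta\norm\bh_2^2\,\omega_\delta$, where
\[
\omega_\delta:=\sup\big\{\abs{B(t',\bx+\lambda\Kk\bh;q,q')-B(t,\bx;t,t)}:\lambda\in[0,1],\ q,q'\in[t',t'+\delta]\big\}.
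\]
By Lemma~\ref{lemma:basic}(2) and the continuity of $B$, $\omega_\delta\to0$ in probability. By \eqref{eq:limit} it is bounded in every $L^p$. The expected cost is thus $o(\delta)$, and \eqref{eq:moved} becomes
\[
u(t,\bx)-u(t+\delta,\bx)=\half\EE\big[(W_{t'}-W_t)^\top B(t,\bx;t,t)(W_{t'}-W_t)\big]+o(\delta)=\frac\delta2\,{\rm Tr}\,\nabla_K^2u(t,\bx)+o(\delta).
\]
A continuous function with a continuous right derivative is $C^1$. Hence $\partial_tu=-\half{\rm Tr}\,\nabla_K^2u$, and $u\in\Cc^{1,2}_K$. \qed

\subsection{Proof of Proposition~\ref{prop:max}}
The It\^o formula of \cite{VZ} requires Fr\'echet derivatives, so we argue by discretisation. Let $n$ be a power of two, $\delta:=(T'-t)/n$, $t_j:=t+j\delta$ and $\zeta_j:=W_{t_{j+1}}-W_{t_j}$. Let $\Gg_n:=\sigma(\zeta_0,\dots,\zeta_{n-1})$ and
\[
X_j:=\bx+\sum_{i<j}K^{t_i}_\delta\zeta_i=\bx+\EE\big[J^{t,t_j}\,\big|\,\Gg_n\big],\qquad0\le j\le n.
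\]
The field $(r,s)\mapsto J^{t,r}_s$ is an integrable random element of the separable Banach space of continuous functions on $[t,T']\times[0,\Tb]$. Martingale convergence in this space gives
\begin{equation}\label{eq:scheme}
\max_j\norm{X_j-\bx-J^{t,t_j}}_\infty\longrightarrow0\quad\text{almost surely.}
\end{equation}
By Jensen's inequality, every exponential moment of $X^*:=\max_j\norm{X_j}_\infty$ is bounded uniformly in $n$.

With $X_j^\lambda:=X_j+\lambda K^{t_j}_\delta\zeta_j$, Taylor's formula gives
\begin{align*}
U(t_{j+1},X_{j+1})-U(t_j,X_j)&=\int_{t_j}^{t_{j+1}}\partial_tU(r,X_{j+1})\D r+\nabla_\delta U(t_j,X_j)\cdot\zeta_j\\
&\quad+\int_0^1(1-\lambda)\,\zeta_j^\top\nabla^2_\delta U(t_j,X_j^\lambda)\,\zeta_j\,\D\lambda.
\end{align*}
Let $\omega_n$ be the supremum, over $j<n$, $r\in[t_j,t_{j+1}]$ and $\lambda\in[0,1]$, of
\[
\abs{\partial_tU(r,X_{j+1})-\partial_tU(t_j,X_j)}+\abs{\nabla_\delta^2U(t_j,X_j^\lambda)-\nabla_K^2U(t_j,X_j)}.
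\]
The set $\{(r,\bx+J^{t,r}):t\le r\le T'\}$ is almost surely compact. By \eqref{eq:scheme}, the continuity of $\partial_tU$ and $\nabla_K^2U$, and Definition~\ref{def:class}(iii), we get $\omega_n\to0$ almost surely. The convergence also holds in $L^2$, since $\omega_n\le C\E^{\kappa X^*}$. As $\zeta_j$ is independent of $X_j$, summing and taking expectations yields
\[
\Big\lvert\EE[U(T',X_n)]-U(t,\bx)-\delta\sum_{j<n}\EE[\Ll U(t_j,X_j)]\Big\rvert\le\EE\Big[\omega_n\Big(T+\sum_{j<n}\abs{\zeta_j}^2\Big)\Big]\longrightarrow0.
\]
Since $\Ll U\ge0$ and $\EE[U(T',X_n)]\to\EE[U(T',\bx+J^{t,T'})]$, the first claim follows. The second follows by dominated convergence as $T'\uparrow T$. \qed

\section{Proofs of Section~\ref{sec:Borel}}\label{sec:proof2}

Assumption~\ref{assu:type} holds in this section. We fix $T'<T$ and consider $t\le T'$. Let $\Dm$ be the Malliavin derivative, $\Dm^*$ its adjoint and $\norm\cdot_{l,p}$ the Malliavin--Sobolev norms. Set $V:=\frF(\bx+J^{t,T})$ and $M:=\norm{\Dm V}_2^2$. The function $\frf$ inherits the bounds of Assumption~\ref{assu:type}. Hence $\frF$ is smooth on $D^0$, and since $\sup_s\norm{K(s,\cdot)}_2<\infty$, differentiation under the integral sign gives
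\begin{equation}\label{eq:Sobolev}
\norm V_{l,p}\lx1,\qquad\norm{\big\langle D^j\frF(\bx+J^{t,T}),(\eta_1,\dots,\eta_j)\big\rangle}_{l,p}\lx\int_\Dd\prod_{i=1}^j\abs{\eta_i(s)}\D s
\end{equation}
for all $j,l,p$. For $g\in L^2([T',T])$ put $\psi_g(s):=\int k(s-r)g(r)\one_{r<s}\D r$. Then $\Kk(g\sv)=\psi_g\se$, $\norm{\psi_g}_\infty\le C\norm g_2$, and
\begin{equation}\label{eq:test}
\sqrt M\ge\abs{\langle\Dm V,g\sv\rangle}=\Big\lvert\int_\Dd\partial_\se\frf_s(\bx_s+J^{t,T}_s)\,\psi_g(s)\D s\Big\rvert\qquad\text{if }\norm g_2=1.
\end{equation}

\subsection{Non-degeneracy}
If $n=1$, a constant $g$ in \eqref{eq:test} gives $\sqrt M\ge c\,\E^{-\kappa(\norm\bx_\infty+J^*)}$. For $n\ge2$ we use the following property, where $N\ge1$.

\begin{quote}
$(S_N)$\quad There are an $N$-dimensional subspace $E\subset L^2([T',T])$ and $c>0$ such that, for all $g_1,\dots,g_{n-1}\in E$, one can find a unit vector $g\in L^2([T',T])$ for which $\Psi:=\psi_g\psi_{g_1}\cdots\psi_{g_{n-1}}$ is non-negative on $\Dd$ and $\int_\Dd\Psi\ge c\prod_l\norm{g_l}_2$.
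\end{quote}

\begin{lemma}\label{lemma:sign}
Let $n\ge2$. Then $(S_1)$ holds. Under condition (b) or (c) of Theorem~\ref{thm:Borel}, $(S_N)$ holds for every $N$.
\end{lemma}

\begin{proof}
By homogeneity we may assume that $\norm{g_l}_2=1$ for all $l$. For $(S_1)$, let $E$ consist of the constants, and take $g$ constant with the appropriate sign; this works because $k>0$.

\textbf{(RV)} There is a linear map $G:C_c^\infty((T',T))\to L^2([T',T])$ such that $\psi_{G\psi}=\psi$ on $[0,T]$. In case (b), $k$ is locally integrable, completely monotone and non-zero. By \cite[Chapter 5, Theorem 5.4]{GLS} there is a locally finite measure $L$ on $[0,\infty)$ with $k*L=1$, and we take $G\psi=L*\psi'$. In case (c), $G\psi$ is a constant multiple of $t^{-a}*\psi''$.

Fix a non-zero $\chi\in C_c^\infty((T',T))$ and let $E:=\{G(\chi P):\deg P<N\}$. On $[0,T]$, the product $\psi:=\psi_{g_1}\cdots\psi_{g_{n-1}}$ is $\chi^{n-1}$ times a non-zero polynomial of bounded degree. With $g:=G\psi/\norm{G\psi}_2$ we get $\Psi=\psi^2/\norm{G\psi}_2\ge0$. Its integral is a positive continuous function of $(g_1,\dots,g_{n-1})$ on a compact set, hence it is bounded below.

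\textbf{(VIX)} We use Descartes' rule of signs in the following form. Let $\sigma$ be a signed measure and $P$ a real polynomial of degree $j$, with only real roots, such that $P\sigma$ is non-negative and non-zero. Then $F(s):=\int\E^{\lambda s}\sigma(\D\lambda)$ has at most $j$ zeros, counted with multiplicity, in any open interval of absolute convergence. Indeed $P(\frac{\D}{\D s})F>0$, and by Rolle's theorem each factor $\frac\D{\D s}-\lambda_0=\E^{\lambda_0s}\frac\D{\D s}\E^{-\lambda_0s}$ removes at most one zero.

Consider case (b). By Bernstein's theorem, $k(t)=\int_{[0,\infty)}\E^{-\lambda t}\mu(\D\lambda)$, and $\mu$ has infinite support. Fix $T''\in(T',T)$ and let $N':=(n-1)(N-1)+1\ge N$. Take non-zero, non-negative smooth functions $\chi_1,\dots,\chi_{N'}$ supported in disjoint compact subintervals of $(T',T'')$, and let $E_j:={\rm span}(\chi_1,\dots,\chi_j)$. For $g\in E_j\setminus\{0\}$ and $s>T''$,
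\[
\psi_g(s)=\int\E^{-\lambda s}\,\widehat g(\lambda)\,\mu(\D\lambda),\qquad\widehat g(\lambda):=\int\E^{\lambda r}g(r)\D r.
\]
The function $g$ changes sign at most $j-1$ times, so $\widehat g$ has at most $j-1$ zeros. The measure $\widehat g\mu$ is then non-zero, because $\mu$ has infinite support, and it changes sign at most $j-1$ times. A second application of the rule shows that
\begin{equation}\label{eq:zeros}
\psi_g\text{ has at most }j-1\text{ zeros in }(T'',\infty),\text{ counted with multiplicity.}
\end{equation}
In case (c), $k'$ is completely monotone and its Bernstein measure has infinite support. Since $k*\chi_i'=k'*\chi_i$ on $(T'',\infty)$, \eqref{eq:zeros} holds with $E_j:={\rm span}(\chi_1',\dots,\chi_j')$.

Take $E:=E_N$. By \eqref{eq:zeros}, the product $\psi_{g_1}\cdots\psi_{g_{n-1}}$ changes sign at $j\le N'-1$ points of the interior of $\Dd$. By linear algebra there is a unit vector $g\in E_{j+1}$ such that $\psi_g$ vanishes at these points. By \eqref{eq:zeros}, these zeros are simple and there are no others. After replacing $g$ by $-g$ if necessary, $\Psi\ge0$ on $\Dd$. Finally $\int_\Dd\abs\Psi$ is continuous and positive as $(g,g_1,\dots,g_{n-1})$ ranges over the unit spheres of $E_{N'}$ and $E$, hence it is bounded below.
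\end{proof}

\begin{lemma}\label{lemma:smallball}
Let $n\ge2$ and assume $(S_N)$. Set $\tau:=N/((n-1)2^{n-1})$. Then $\PP(M\le\ep^2)\lx\ep^{\tau/2}$ for all $\ep\in(0,1)$ and $t\le T'$.
\end{lemma}

\begin{proof}
Identify $E$ with $\RR^N$ through an orthonormal basis $(e_i)$. Let $Z\in E$ have the coordinates $\int e_i\,\sv\cdot\D W$. Then $Z$ is standard Gaussian and independent of $J':=J^{t,T}-\psi_Z\se$. Let $R\ge1$ and condition on $\by:=\bx+J'$, assuming that $\norm\by_\infty\le R$. Let $\Aa$ be the closed set of those $z\in E$ with $\abs z\le R$ such that
\[
F_g(z):=\int_\Dd\partial_\se\frf_s\big(\by_s+\psi_z(s)\se\big)\psi_g(s)\D s
\]
lies in $[-\ep,\ep]$ for every unit vector $g\in L^2([T',T])$. By \eqref{eq:test}, $Z\in\Aa$ whenever $M\le\ep^2$ and $\abs Z\le R$. We bound the Lebesgue measure $\abs\Aa$ by counting the cubes with all vertices in $\Aa$. For $w\in E^j$ set
\[
\Aa_w:=\Big\{z:\ z+\sum_{l\in S}w_l\in\Aa\text{ for all }S\subset\{1,\dots,j\}\Big\},\qquad I_j:=\int_{E^j}\abs{\Aa_w}\D w,\qquad I_0:=\abs\Aa.
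\]
The set $\Aa_w$ is empty unless $\abs{w_l}\le2R$ for all $l$. By Fubini's theorem and the Cauchy--Schwarz inequality, $I_{j+1}=\int_{E^j}\abs{\Aa_w}^2\D w\ge cR^{-Nj}I_j^2$. Hence
\begin{equation}\label{eq:cubes}
\abs\Aa^{2^{n-1}}\le CR^C\,I_{n-1}.
\end{equation}

Now let $w\in E^{n-1}$ and $z\in\Aa_w$. Take $g$ and $\Psi$ from $(S_N)$ applied to $w_1,\dots,w_{n-1}$. The alternating sum of $F_g$ over the vertices of the cube is at most $2^{n-1}\ep$ in absolute value. It also equals
\[
\int_{[0,1]^{n-1}}\int_\Dd\partial^n_\se\frf_s\big(\by_s+\psi_{z+\sum_l\lambda_lw_l}(s)\se\big)\Psi(s)\,\D s\,\D\lambda\ \ge\ c\,\E^{-CR}\prod_{l=1}^{n-1}\abs{w_l}.
\]
So one of the $w_l$ has norm at most $(C\E^{CR}\ep)^{1/(n-1)}$, and therefore $I_{n-1}\le C\E^{CR}\ep^{N/(n-1)}$. With \eqref{eq:cubes} this gives $\abs\Aa\le C\E^{CR}\ep^\tau$.

The density of $Z$ is at most one, and $\norm{J'}_\infty\le J^*+C\abs Z$ has Gaussian tails. Taking $R=\norm\bx_\infty+\rho$ with $\rho\ge1$, we obtain
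\[
\PP(M\le\ep^2)\le C\E^{-c\rho^2}+C\E^{C\norm\bx_\infty}\E^{C\rho}\ep^\tau.
\]
Choose $\rho=1+\sqrt{(\tau/c)\log(1/\ep)}$. The first term is at most $C\ep^\tau$, and $\E^{C\rho}\le C\ep^{-\tau/2}$.
\end{proof}

Combining the two lemmas with the bound for $n=1$, we find an exponent $\vartheta>0$ such that
\begin{equation}\label{eq:weak}
\PP(M\le\ep)\lx\ep^\vartheta,\qquad\ep\in(0,1).
\end{equation}
Under (a), (b) or (c), $\vartheta$ can be taken arbitrarily large, so that
\begin{equation}\label{eq:strong}
\EE[M^{-p}]\lx1\qquad\text{for every }p\ge1.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:Borel}}
By Lemma~\ref{lemma:basic}, $\abs u\lx1$ on $\Lambda$. The terminal condition \eqref{eq:terminal} follows from \eqref{eq:Markov} and martingale convergence, because $\Ff_{T-}=\Ff_T$. Uniqueness is proved as in Theorem~\ref{thm:main}. It remains to establish the regularity and the equation before an arbitrary $T'<T$.

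\medskip\noindent\textbf{(1)} We show that $u(T',\cdot)$ is H\"older continuous in $L^1(\Dd)$. Take $t=T'$ and $\ep\in(0,1)$, and set $\chi_\ep:=M/(M+\ep)$. By \eqref{eq:weak},
\[
\norm{1-\chi_\ep}_{L^2(\Omega)}\le\sqrt\ep+\PP(M\le\sqrt\ep)^{1/2}\lx\ep^{\vartheta'}
\]
for some $\vartheta'\in(0,1]$. Suppose first that $\phi$ is smooth with compact support and that $\abs\phi\le C\varpi$, so that $\norm{\phi(V)}_{L^2(\Omega)}\lx1$. Let $\partial_\eta$ denote the derivative with respect to $\bx$ in the direction $\eta$. Since $\phi'(V)M=\langle\Dm\phi(V),\Dm V\rangle$, duality gives
\[
\partial_\eta\,\EE[\phi(V)\chi_\ep]=\EE\Big[\phi(V)\Big(\Dm^*\Big(\frac{\partial_\eta V\,\Dm V}{M+\ep}\Big)+\frac{\ep\,\partial_\eta M}{(M+\ep)^2}\Big)\Big].
\]
By \eqref{eq:Sobolev} and the inequality $\norm{\Dm^*Y}_{L^2(\Omega)}\le\norm Y_{1,2}$, its absolute value is $\lx\ep^{-2}\norm\eta_{L^1(\Dd)}$. Consequently
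\[
\abs{u(T',\bx)-u(T',\bxb)}\le C\E^{\kappa(\norm\bx_\infty+\norm\bxb_\infty)}\big(\ep^{-2}\norm{\bx-\bxb}_{L^1(\Dd)}+\ep^{\vartheta'}\big).
\]
The constants depend on $\phi$ only through the bound $\abs\phi\le C\varpi$. A Borel function with this bound is the limit of smooth compactly supported functions bounded by $2C\varpi$, almost everywhere for the sum of the laws of $V$ at $\bx$ and at $\bxb$. The inequality thus extends to Borel $\phi$.

Choose $\ep=\norm{\bx-\bxb}_{L^1(\Dd)}^{1/3}$ if this lies in $(0,1)$; the other cases are trivial. We find that $u(T',\cdot)$ satisfies \eqref{eq:Phi} with $\alpha=1$ and $\beta=\vartheta'/3$. By \eqref{eq:Markov}, $u(t,\bx)=\EE[u(T',\bx+J^{t,T'})]$ for $t\le T'$. Since $\Dd\subset[T',\Tb]$ and $\nu$ may be taken as large as we like, Proposition~\ref{prop:existence} applies with horizon $T'$ and terminal functional $u(T',\cdot)$. This proves (1).

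\medskip\noindent\textbf{(2)} By \eqref{eq:Sobolev} and \eqref{eq:strong}, all Malliavin--Sobolev norms of $\Dm V/M$ are $\lx1$. Let $\phi$ be smooth and bounded, with bounded derivatives. We iterate the integration by parts formula $\EE[\phi'(V)G]=\EE[\phi(V)\Dm^*(G\,\Dm V/M)]$ and use Meyer's inequality $\norm{\Dm^*Y}_{l,p}\le C\norm Y_{l+1,p}$, valid for $p>1$; see \cite[Propositions 1.5.7 and 2.1.4]{Nualart}. For each $l$ we obtain a $p$ such that
\begin{equation}\label{eq:IBP}
\abs{\EE[\phi^{(l)}(V)G]}\lx\norm{\phi(V)}_{L^2(\Omega)}\norm G_{l,p}.
\end{equation}
The case $l=1$, $G=1$ shows that $V$ has a density whose supremum is $\lx1$.

For such $\phi$, dominated convergence shows that $u(t,\cdot)$ is smooth on $D^0$, with derivatives continuous in $(t,\bx)$. By Fa\`a di Bruno's formula,
\[
\big\langle D^j_\bx u(t,\bx),(\eta_1,\dots,\eta_j)\big\rangle=\sum_{\mathcal P}\EE\Big[\phi^{(\abs{\mathcal P})}(V)\prod_{S\in\mathcal P}\big\langle D^{\abs S}\frF(\bx+J^{t,T}),(\eta_i)_{i\in S}\big\rangle\Big],
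\]
where $\mathcal P$ runs over the partitions of $\{1,\dots,j\}$. By \eqref{eq:IBP}, \eqref{eq:Sobolev} and H\"older's inequality,
\begin{equation}\label{eq:apriori}
\abs{\big\langle D^j_\bx u(t,\bx),(\eta_1,\dots,\eta_j)\big\rangle}\lx\norm{\phi(V)}_{L^2(\Omega)}\prod_{i=1}^j\norm{\eta_i}_{L^{p_i}(\Dd)},
\end{equation}
with constants independent of $\phi$.

Now let $\phi$ be Borel. Choose $\phi_l\in C_c^\infty(\RR)$ with $\norm{\phi_l-\phi\one_{[1/l,l]}}_{L^2(\RR)}\le1/l$, and let $u_l$ be the corresponding prices. The density bound and Markov's inequality give $\PP(V\notin[1/l,l])\lx1/l$. Hence
\[
\norm{(\phi-\phi_l)(V)}_{L^2(\Omega)}\lx l^{-1}+\norm{\phi(V)}_{L^4(\Omega)}\,\PP\big(V\notin[1/l,l]\big)^{1/4}\lx l^{-1/4}.
\]
Apply \eqref{eq:apriori} to $\phi_l-\phi_{l'}$. It shows that $u_l$ and all its Fr\'echet derivatives converge uniformly on bounded subsets of $[0,T']\times D^0$. This proves the smoothness of $u$, the continuity of its derivatives and \eqref{eq:Frechet}.

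Proposition~\ref{prop:existence} applies to $u_l$ with $\alpha=\beta=\nu=1$. By Remark~\ref{rem:consistent}, $\partial_tu_l=-\half\langle D_\bx^2u_l,(K^t,K^t)\rangle$, where the bilinear form is extended to $L^2$ and summed over the columns of $K^t$. By \eqref{eq:apriori} with $p_1=p_2=2$, the right-hand side converges uniformly on bounded sets. So $\partial_tu$ exists, is continuous and equals $-\half\langle D_\bx^2u,(K^t,K^t)\rangle$. By Remark~\ref{rem:consistent} again, $u\in\Cc^{1,2}_K$, and the equation holds for both the averaged and the truncated kernel.

Finally, let $\eta,\bar\eta$ be supported in $[t,t+\delta]$. The space $\Cc^{1,2}_{1/2}$ requires the bounds
\[
\abs{\langle D_\bx u,\eta\rangle}\lx\delta^{1/2}\norm\eta_\infty,\qquad\abs{\langle D^2_\bx u,(\eta,\bar\eta)\rangle}\lx\delta\norm\eta_\infty\norm{\bar\eta}_\infty,
\]
together with their analogues for increments in $\bx$. The bounds follow from \eqref{eq:Frechet} with $p_i=2$. The increments are controlled by one more derivative, taken in the direction $\bx-\bxb$ with exponent $p=\infty$. \qed

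\begin{thebibliography}{99}

\bibitem{AIL} E.~Abi Jaber, C.~Illand and S.~Li, \emph{Joint SPX \& VIX calibration with Gaussian polynomial volatility models: deep pricing with quantization hints}, Math. Finance, 35 (2025).

\bibitem{BFG} C.~Bayer, P.~Friz and J.~Gatheral, \emph{Pricing under rough volatility}, Quant. Finance, 16 (2016), pp.~887--904.

\bibitem{BJP} O.~Bonesini, A.~Jacquier and A.~Pannier, \emph{Rough volatility, path-dependent PDEs and weak rates of convergence}, arXiv:2304.03042.

\bibitem{BT} B.~Bouchard and X.~Tan, \emph{On the regularity of solutions of some linear parabolic path-dependent PDEs}, arXiv:2310.04308.

\bibitem{Campanato} S.~Campanato, \emph{Propriet\`a di una famiglia di spazi funzionali}, Ann. Scuola Norm. Sup. Pisa, 18 (1964), pp.~137--160.

\bibitem{CCW} A.~Carbery, M.~Christ and J.~Wright, \emph{Multidimensional van der Corput and sublevel set estimates}, J. Amer. Math. Soc., 12 (1999), pp.~981--1015.

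\bibitem{DGR} C.~Di Girolami and F.~Russo, \emph{About classical solutions of the path-dependent heat equation}, arXiv:1804.03845.

\bibitem{GP} I.~Gasteratos and A.~Pannier, \emph{Kolmogorov equations for stochastic Volterra processes with singular kernels}, arXiv:2509.21608.

\bibitem{Gowers} W.~T. Gowers, \emph{A new proof of Szemer\'edi's theorem}, Geom. Funct. Anal., 11 (2001), pp.~465--588.

\bibitem{GLS} G.~Gripenberg, S.-O. Londen and O.~Staffans, \emph{Volterra Integral and Functional Equations}, Cambridge University Press, 1990.

\bibitem{HMP} R.~Herry, D.~Malicet and G.~Poly, \emph{Superconvergence phenomenon in Wiener chaoses}, Ann. Probab., 52 (2024).

\bibitem{Karlin} S.~Karlin, \emph{Total Positivity}, Stanford University Press, 1968.

\bibitem{Lunardi} A.~Lunardi, \emph{Schauder estimates for a class of degenerate elliptic and parabolic operators with unbounded coefficients in $\RR^n$}, Ann. Scuola Norm. Sup. Pisa, 24 (1997), pp.~133--164.

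\bibitem{NV} I.~Nourdin and F.~Viens, \emph{Density estimates and concentration inequalities with Malliavin calculus}, arXiv:0808.2088.

\bibitem{Nualart} D.~Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.

\bibitem{Pannier} A.~Pannier, \emph{Path-dependent PDEs for volatility derivatives}, arXiv:2311.08289.

\bibitem{PannierIBP} A.~Pannier, \emph{Functional integration by parts formulae for stochastic Volterra processes}, arXiv:2605.30068.

\bibitem{Romer} S.~E. R{\o}mer, \emph{Empirical analysis of rough and classical stochastic volatility models to the SPX and VIX markets}, Quant. Finance, 22 (2022), pp.~1805--1838.

\bibitem{VZ} F.~Viens and J.~Zhang, \emph{A martingale approach for fractional Brownian motions and related path dependent PDEs}, Ann. Appl. Probab., 29 (2019), pp.~3489--3540.

\bibitem{WYZ} H.~Wang, J.~Yong and J.~Zhang, \emph{Path dependent Feynman--Kac formula for forward backward stochastic Volterra integral equations}, Ann. Inst. Henri Poincar\'e Probab. Stat., 58 (2022), pp.~603--638.

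\end{thebibliography}
\end{document}
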